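\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Convex Four Body Central Configurations with Two Equal
Opposite Masses: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that four positive masses, two of them equal and
placed at the ends of a diagonal, have exactly one convex
non-collinear central configuration, and that it is a kite. It is a
rhombus if the other two masses are also equal. The symmetry comes
from adding two elementary inequalities, and the uniqueness from the
monotonicity of one rational function. The proof is self-contained and
needs no Hessian, degree theory or computer algebra.
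\end{abstract}

\section{Introduction}

Consider four bodies with masses $m_i>0$ and distinct positions
$q_i\in\R^2$. Under Newtonian attraction their motion is governed by
\[
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad
U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=\|q_i-q_j\|.
\]
We write $m$ for the total mass and $q_G$ for the center of mass.

\begin{definition}
We say that $q=(q_1,\dots,q_4)$ is a \emph{central configuration} if,
for some $\lambda\in\R$,
\begin{equation}\label{cc}
\sum_{j\ne i}\frac{m_j(q_j-q_i)}{r_{ij}^3}=\lambda(q_i-q_G),
\qquad i=1,\dots,4.
\end{equation}
It is \emph{convex} if no body is interior to the triangle formed by
the other three.
\end{definition}

Similarities of the plane, reflections included, take central
configurations to central configurations. Uniqueness always means
uniqueness up to similarity.

MacMillan and Bartky \cite{MB} showed that a convex central
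configuration exists for all masses and each cyclic order, and Xia
\cite{Xia} simplified their proof. The case of four equal masses was
settled by Albouy \cite{A95,A96}. Long and Sun \cite{LS} studied two
pairs of equal opposite masses under a condition on the diagonals.
Perez-Chavela and Santoprete \cite{PS} removed that condition. Their
main theorem treats masses $(\delta,\delta,\alpha,\beta)$, with the
equal masses opposite and $\min(\alpha,\beta)\le\delta$, and states
that the configuration is a kite and is unique. Albouy, Fu and Sun
\cite{AFS} then gave a shorter proof of the symmetry that works for
all $\alpha$ and $\beta$.

Both \cite{PS} and \cite{AFS} take the uniqueness from Leandro
\cite{Lea}, who obtained it with resultants and rational
parametrization. Roberts \cite{Rob} found a second proof, based on the
Poincar\'e--Hopf theorem and a Gr\"obner basis computation. A recent
preprint of Tomar \cite{Tom} proves uniqueness for four arbitrary
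masses, which is a much more general result. It combines a Hessian
estimate, done by hand, with a covering argument whose degree is found
from the symmetry theorem of \cite{AFS}.

Our aim is an elementary proof of the whole theorem of \cite{PS},
uniqueness included, that relies on none of these results. As in
\cite{AFS}, the restriction on $\alpha$ and $\beta$ is not needed.

\begin{theorem}\label{th1}
Let $(m_1,m_2,m_3,m_4)=(\delta,\delta,\alpha,\beta)$ with
$\delta,\alpha,\beta>0$. Every convex non-collinear central
configuration with $q_1$ opposite to $q_2$ is a kite, symmetric about
the line $q_3q_4$. Any two such configurations are similar.
\end{theorem}

A short existence argument, included for completeness, then gives

\begin{corollary}\label{cor}
For all $\delta,\alpha,\beta>0$ there is one and only one
configuration as in Theorem \ref{th1}.
\end{corollary}

We also recover the second theorem of \cite{PS}.

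\begin{theorem}\label{th2}
If moreover $\alpha=\beta$, this configuration is a rhombus.
\end{theorem}

Two steps account for the simplification. For the symmetry we keep the
idea of \cite[Lemma 3]{AFS}, which reduces the question to an
inequality in one triangle $q_1q_2q_k$. In \cite[Lemma 2]{AFS} that
inequality is proved, for a whole range of force laws, by two
minimizations and a count of the roots of a trinomial. For Newton's
law we obtain it as the sum of two one-line estimates. For the
uniqueness we describe a kite by the ratio of its diagonals and the
ratio of its sides. The classical formula for the masses turns out to
be monotone in each of these, so two kites can be compared directly.
We have not found these two arguments in the literature. The remaining
ingredients are standard and are credited where they occur.

Section 2 sets up the equations. Sections 3 and 4 contain the proofs
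of Theorems \ref{th1} and \ref{th2}, and the Appendix that of
Corollary \ref{cor}.

\section{Preliminaries}

The facts in this section are classical (see for example
\cite{AFS,CCR,Tom}) and hold for arbitrary positive masses. Let $q$ be
a convex non-collinear central configuration with $q_1$ opposite to
$q_2$.

Taking the scalar product of \eqref{cc} with $m_i(q_i-q_G)$ and
summing gives $-U=\lambda\sum m_i\|q_i-q_G\|^2$, so $\lambda<0$. After
a dilation we may assume $\lambda=-m$. Since
$-m(q_i-q_G)=\sum_jm_j(q_j-q_i)$, equations \eqref{cc} become
\begin{equation}\label{norm}
\sum_{j\ne i}m_jS_{ij}(q_j-q_i)=0,\qquad\text{where}\quad
S_{ij}=r_{ij}^{-3}-1.
\end{equation}

No three bodies are collinear. Otherwise, let $q_k$ be the body off
their line. The component of \eqref{norm} normal to the line gives
$r_{ik}=1$ for all $i\ne k$, so a circle would meet a line in three
points.

The diagonals therefore cross at an interior point. We take it as the
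origin and write
\[
q_1=d_1u,\qquad q_2=-d_2u,\qquad q_3=d_3v,\qquad q_4=-d_4v,
\]
where $d_i>0$ and $u,v$ are independent unit vectors. Thus
$r_{12}=d_1+d_2$ and $r_{34}=d_3+d_4$. Resolving \eqref{norm} in the
basis $u,v$ for $i=1,3,4$, we find
\begin{subequations}
\begin{align}
m_1d_1S_{1k}&=m_2d_2S_{2k}\qquad(k=3,4),\label{ea}\\
m_3d_3S_{13}&=m_4d_4S_{14},\label{eb}\\
m_2r_{12}S_{12}&=-d_1(m_3S_{13}+m_4S_{14}),\label{ec}\\
m_4r_{34}S_{34}&=-d_3(m_1S_{13}+m_2S_{23}).\label{ed}
\end{align}
\end{subequations}

\begin{lemma}\label{sides}
The four sides are shorter than $1$ and the two diagonals are longer
than $1$.
\end{lemma}

\begin{proof}
By \eqref{ea} and \eqref{eb}, the numbers $S_{14},S_{23},S_{24}$ are
positive multiples of $S_{13}$. By \eqref{ec} and \eqref{ed}, $S_{12}$
and $S_{34}$ are negative multiples of $S_{13}$. If $S_{13}\le0$, the
sides are at least $1$ and the diagonals at most $1$. This contradicts
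\[
r_{13}+r_{24}<(d_1+d_3)+(d_2+d_4)=r_{12}+r_{34}.
\]
Hence $S_{13}>0$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We begin with the symmetry.

\begin{lemma}\label{sym}
If $m_1=m_2$, then $r_{13}=r_{23}$ and $r_{14}=r_{24}$.
\end{lemma}

\begin{proof}
By \eqref{ea} it suffices to show that $d_1=d_2$. Suppose not, say
$d_1>d_2$. Choose $k\in\{3,4\}$ with $u\cdot q_k\le0$, and put
$s=r_{1k}^2$ and $t=r_{2k}^2$. Then
\begin{equation}\label{st}
s-t=d_1^2-d_2^2-2(d_1+d_2)\,u\cdot q_k\ \ge\ d_1^2-d_2^2>0,
\end{equation}
so $0<t<s<1$ by Lemma \ref{sides}. With
$\phi(\tau)=\tau^{-3/2}-1$, equation \eqref{ea} reads
$d_1/d_2=\phi(t)/\phi(s)$.

The function $\tau\phi(\tau)=\tau^{-1/2}-\tau$ is decreasing, so
$\phi(t)/\phi(s)\ge s/t$. The function $\phi$ is convex and
$\phi(1)=0$, so $\phi(t)/\phi(s)\ge(1-t)/(1-s)$. Therefore
\[
d_1t\ge d_2s\qquad\text{and}\qquad d_1(1-s)\ge d_2(1-t).
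\]
Adding these inequalities and using \eqref{st}, we get
\[
d_1-d_2\ \ge\ (d_1+d_2)(s-t)\ \ge\ r_{12}^2\,(d_1-d_2).
\]
This is impossible, because $r_{12}>1$.
\end{proof}

From now on the masses are $(\delta,\delta,\alpha,\beta)$. By Lemma
\ref{sym} the line $q_3q_4$ is the perpendicular bisector of $q_1q_2$.
So $q$ is a kite, and
\begin{equation}\label{pyth}
d_1=d_2=\frac{r_{12}}2,\qquad
d_3=\sqrt{r_{13}^2-\frac{r_{12}^2}4},\qquad
d_4=\sqrt{r_{14}^2-\frac{r_{12}^2}4}.
\end{equation}

We turn to the uniqueness. Introduce the ratios
\[
p=\frac{r_{12}}{r_{34}},\qquad x=\frac{r_{13}}{r_{12}},\qquad
y=\frac{r_{14}}{r_{34}},\qquad z=\frac{r_{13}}{r_{14}}.
\]
Lemma \ref{sides} and the triangle inequality $r_{13}+r_{14}>r_{34}$
show that $0<x<1$ and that $(y,z)$ lies in
\[
D=\{(y,z):\ 0<y<1,\ \ yz>1-y\}.
\]
The next lemma expresses, in these ratios, a mass formula that goes
back to Routh (see \cite[Section 3]{AFS}) and is also the starting
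point of \cite{Lea}.

\begin{lemma}\label{mass}
We have
\[
\frac\beta\delta=(1-x^3)\,G(y,z),\qquad\text{where}\quad
G(y,z)=\frac{1-y^2+y^2z^2}{z^3(1-y^3)}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{ed} gives $2\delta d_3S_{13}=-\beta r_{34}S_{34}$.
Multiplying \eqref{ec} by $d_3/d_1$ and using \eqref{eb} gives
$2\delta d_3S_{12}=-\beta r_{34}S_{14}$. By subtraction,
\[
\frac\beta\delta=\frac{2d_3}{r_{34}}\cdot
\frac{r_{13}^{-3}-r_{12}^{-3}}{r_{14}^{-3}-r_{34}^{-3}}
=\frac{2d_3}{r_{34}}\cdot\frac{1-x^3}{z^3(1-y^3)}.
\]
Finally $r_{13}^2-r_{14}^2=d_3^2-d_4^2=r_{34}(2d_3-r_{34})$ by
\eqref{pyth}, so $2d_3/r_{34}=1-y^2+y^2z^2$.
\end{proof}

\begin{lemma}\label{mono}
On $D$ the function $G$ is positive, strictly decreasing in $z$ and
strictly increasing in $y$.
\end{lemma}

\begin{proof}
The first two claims are clear from
$(1-y^3)G=(1-y^2)z^{-3}+y^2z^{-1}$. For the third, $yz>1-y>0$ gives
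$y^2-y^2z^2<2y-1$, and hence
\begin{align*}
yz^3(1-y^3)^2\,\frac{\partial G}{\partial y}
&=3y^3-(y^2-y^2z^2)(2+y^3)\\
&>3y^3-(2y-1)(2+y^3)=2(1-y)^3(1+y)>0.\qedhere
\end{align*}
\end{proof}

Now let $q$ and $q'$ be two configurations as in Theorem \ref{th1},
with the same masses, and mark the ratios of $q'$ with primes.
Exchanging $q$ and $q'$ if necessary, we may assume $p'\le p$.
Exchanging the labels $3$ and $4$ in both configurations, and with
them the names $\alpha$ and $\beta$, preserves $p,p'$ and inverts
$z,z'$. So we may assume
\[
p'\le p\qquad\text{and}\qquad z'\ge z.
\]
Insert \eqref{pyth} in $r_{34}=d_3+d_4$, and divide once by $r_{12}$
and once by $r_{34}$:
\[
\frac1p=\sqrt{x^2-\frac14}+\sqrt{\frac{x^2}{z^2}-\frac14},
\qquad\quad
1=\sqrt{y^2z^2-\frac{p^2}4}+\sqrt{y^2-\frac{p^2}4}.
\]
If $x'<x$, both radicals in the first identity are smaller for $q'$
than for $q$, which contradicts $p'\le p$. If $y'>y$, both radicals in
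the second are larger for $q'$ than for $q$, although their sum is $1$
in both cases. Thus
\[
x'\ge x\qquad\text{and}\qquad y'\le y.
\]
The segments joining $(y,z')$ to $(y',z')$ and to $(y,z)$ lie in $D$,
since increasing $y$ or $z$ preserves the inequality $yz>1-y$. Lemmas
\ref{mass} and \ref{mono} now give
\[
\frac\beta\delta=(1-x'^3)\,G(y',z')\le(1-x^3)\,G(y',z')
\le(1-x^3)\,G(y,z')\le(1-x^3)\,G(y,z)=\frac\beta\delta.
\]
All three inequalities are therefore equalities, which forces $x'=x$,
$y'=y$ and $z'=z$. These numbers determine the six mutual distances of
a kite up to a common factor, so $q$ and $q'$ are similar. Theorem
\ref{th1} is proved. \qed

\section{Proof of Theorem \ref{th2}}

Lemma \ref{sym} gives $r_{13}=r_{23}$ and $r_{14}=r_{24}$. That lemma
assumes nothing about the masses on the second diagonal. When
$m_3=m_4$ we may therefore apply it with the diagonals exchanged, and
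we obtain $r_{13}=r_{14}$. The four sides are equal, so $q$ is a
rhombus. \qed

\section*{Appendix}

To deduce Corollary \ref{cor} from Theorem \ref{th1} we need only
existence. We follow the minimization idea of Xia \cite{Xia},
restricted to kites as in \cite{Rob}. Let
\[
W=\sum_{i<j}m_im_j\Bigl(\frac2{r_{ij}}+r_{ij}^2\Bigr),\qquad
g_i=\frac{\partial W}{\partial q_i}
=2m_i\sum_{j\ne i}m_jS_{ij}(q_j-q_i).
\]
Restrict $W$ to the configurations
\[
q_1=(h,0),\quad q_2=(-h,0),\quad q_3=(0,d_3),\quad q_4=(0,-d_4),
\qquad h,d_3,d_4\ge0.
\]
Since $W\to+\infty$ at collisions and at infinity, it attains its
minimum at a point without collisions. In particular $h>0$ there. We
have
\[
\frac{\partial W}{\partial d_3}
=-2\alpha(2\delta d_3S_{13}+\beta r_{34}S_{34}),\qquad
\frac{\partial W}{\partial d_4}
=-2\beta(2\delta d_4S_{14}+\alpha r_{34}S_{34}).
\]
Suppose that $d_3=0$ at the minimum. Then
$\partial W/\partial d_3\ge0$ gives $S_{34}\le0$, so
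$r_{14}>d_4=r_{34}\ge1$ and $S_{14}<0$. Hence
$\partial W/\partial d_4>0$, which is impossible at a minimum with
$d_4>0$. Thus $d_3>0$, and in the same way $d_4>0$.

The minimum is therefore a convex non-collinear kite at which the
derivatives of $W$ in $h,d_3,d_4$ vanish. By symmetry $g_3$ and $g_4$
are vertical, while $g_1=(\xi,\eta)$ and $g_2=(-\xi,\eta)$ for some
$\xi,\eta$. The three vanishing derivatives give $\xi=0$ and
$g_3=g_4=0$, and then $\sum g_i=0$ gives $\eta=0$. So \eqref{norm}
holds, and the kite is a central configuration. \qed

\end{document}
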